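\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\h{\hbar}
\def\e{\epsilon}
\def\pa{\partial}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\cC{\mathcal{C}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\sa{\mathsf{a}}
\def\sbb{\mathsf{b}}
\DeclareMathOperator*{\Res}{Res}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Superintegrable Hamiltonians with a third-order integral of motion,
without assuming separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the quantum and classical Hamiltonians in the real Euclidean plane
that have a third-order integral and a further integral of order at most
three. Separation of variables is not assumed. All these systems separate in
cartesian or polar coordinates, except for a known quadratically
superintegrable family and one purely quantum family, which separates only in
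elliptic coordinates. The same list is obtained when the further integral has
arbitrary order, provided that the leading term of the third-order integral
contains the angular momentum.
\end{abstract}

\section{Introduction}

A particle in the real Euclidean plane is described by a Hamiltonian
\[
H=\tfrac12\left(p_x^2+p_y^2\right)+V(x,y),
\]
where we take $V$ real analytic on a disc. An integral of order $N$ is a
polynomial of degree $N$ in the momenta that Poisson commutes with $H$ in
classical mechanics, or commutes with $H$ in quantum mechanics. We call $H$
superintegrable if it has integrals $X,Y$ whose ordered monomials $H^iX^jY^k$
are linearly independent. Functionally independent classical integrals have
this property. So do quantum integrals whose leading terms, together with
$p^2=p_x^2+p_y^2$, are algebraically independent.

A second-order integral exists exactly when $V$ separates in cartesian, polar,
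parabolic or elliptic coordinates. The systems with two such integrals were
found in \cite{FMSUW}. Third-order integrals go back to Drach \cite{Dr}, and
Gravel and Winternitz \cite{GW} began the classification of the
superintegrable systems that have one. Gravel \cite{Gr} found all those that
separate in cartesian coordinates, among them quantum potentials given by
Painlev\'e transcendents. The polar case was solved by Tremblay and Winternitz
\cite{TW}, and the parabolic case by Popper, Post and Winternitz \cite{PPW}.
Later work has mostly raised the order of the integral while keeping
separability; see \cite{MP}.

Two cases were left open at order three. One is that of elliptic coordinates
\cite{MPS,MP}, where it was conjectured that nothing new appears
\cite[\S5.3.3]{MPW}. The other, raised in \cite{GW}, is that of two
third-order integrals and no separation at all. We settle both. The quantum
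case is the main one, and $\h=0$ is included throughout. We write
$L=xp_y-yp_x$, and $r,\phi$ are polar coordinates.

\begin{theorem}
Let $H$ have a third-order integral $X$. Suppose that either
\begin{enumerate}[(A)]
\item $H$ has an integral of order at most three that is not a linear
combination of $1$, $H$ and $X$; or
\item $H$ is superintegrable, with integrals of any order, and the leading
term of $X$ depends on $L$.
\end{enumerate}
Then $V$ separates in cartesian or polar coordinates, or else, up to a
Euclidean motion and an additive constant, it is one of
\begin{align}
V&=\frac ar+\frac{b\cos(\phi/2)+c\sin(\phi/2)}{\sqrt r},\label{SW}\\
V&=\h^2\left(\frac1{2ar}+\frac1{2r(r-x)}+\frac1{(x-a)^2}\right),
\qquad a\neq0.\label{new}
\end{align}
Both \eqref{SW} and \eqref{new} satisfy (A) and (B).
\end{theorem}

Thus the lists of \cite{GW,Gr,TW}, together with \eqref{SW} and \eqref{new},
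contain every superintegrable system of order three. The potential \eqref{SW}
is in \cite{FMSUW}. The potential \eqref{new} separates only in elliptic
coordinates, so it disproves the conjecture just mentioned. The condition on
$L$ in (B) cannot be dropped: the nonseparable potential
$ayx^{-2/3}-5\h^2/(72x^2)$ of Post and Winternitz \cite{PW} has integrals of
orders three and four.

We first use the linear determining equations of two integrals to write $V$ as
a sum of residues on a curve in the space of lines. This is an Abel--Radon
transform, and one step is a form of the converse of Abel's theorem
\cite{Gf,HP}. The nonlinear equation of the third-order integral then removes
almost all singularities. The treatment of curved singularities is close to
the theory of polynomially integrable billiards \cite{Bo}, and the condition
found on polar lines is the first locus condition of \cite{CFV}. Part (B) is
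completed in Sections \ref{nosym} and \ref{rot}, and part (A) in
Section~\ref{three}. The integrals of \eqref{SW} and \eqref{new} are in the
Annex.

\section{Determining equations and leading terms}\label{det}

We represent operators by their Weyl symbols and put $\e=\h^2/4$ and
$D=p_x\pa_x+p_y\pa_y$. Integrals may be taken real, and even or odd in $p$.
The leading term $K'$ of an integral of order $N$ satisfies $DK'=0$, so it is
a homogeneous polynomial in $p_x,p_y,L$. The term $G'$ of degree $N-2$
satisfies \cite{PW2}
\begin{equation}\label{linN}
DG'=\nabla V\cdot\pa_pK'.
\end{equation}
This is locally solvable for $G'$ if and only if $\cP_{K'}V=0$. Here
$\cP_{K'}V$ is the right-hand side with $p$ replaced by $(-\pa_y,\pa_x)$,
acting from the left.

Let $X=K+g\cdot p$, where $K=f_1p_x^3+f_2p_x^2p_y+f_3p_xp_y^2+f_4p_y^3$. In
Weyl ordering the equations of \cite{GW} are
\begin{gather}
\begin{gathered}
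g_{1x}=3f_1V_x+f_2V_y,\qquad g_{1y}+g_{2x}=2f_2V_x+2f_3V_y,\\
g_{2y}=f_3V_x+3f_4V_y,
\end{gathered}\label{lin}\\
g\cdot\nabla V=\e K(\pa)V
=\e\left(f_1V_{xxx}+f_2V_{xxy}+f_3V_{xyy}+f_4V_{yyy}\right).\label{nl}
\end{gather}
We also use them in complex orthonormal frames. If a real $V$ satisfies
$V_{xy}=0$ in such a frame, the real or imaginary part of this equation shows
that $V$ separates in real cartesian coordinates.

In polar coordinates we write $K=Ep_r^3+Cp_r^2L+Bp_rL^2+AL^3$ and
$g\cdot p=Gp_r+FL$. Then $g\cdot\nabla V=GV_r+FV_\phi$, and \eqref{lin} reads
\begin{equation}\label{pol}
\begin{gathered}
G_r=3EV_r+CV_\phi,\qquad F_r+G_\phi/r^2=2CV_r+2BV_\phi,\\
F_\phi/r^2+G/r^3=BV_r+3AV_\phi .
\end{gathered}
\end{equation}
For $K=L^3$ we have $K(\pa)=(\pa_\phi^2+3r\pa_r-2)\pa_\phi$.

In the coordinates $z,w=(x\pm iy)/\sqrt2$ we write
$K=a(z)p_z^3+k_1p_z^2p_w+k_2p_zp_w^2+b(w)p_w^3$, where $k_{1w}=-a'$, and
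$g\cdot p=g^zp_z+g^wp_w$. Then \eqref{lin} reads
\begin{equation}\label{iso}
g^z_w=3aV_z+k_1V_w,\quad g^z_z+g^w_w=2k_1V_z+2k_2V_w,\quad
g^w_z=k_2V_z+3bV_w .
\end{equation}

Let $d_N$ be the dimension of the space of integrals of order at most $N$. If
$H$ is superintegrable, $d_N$ grows at least like $N^3$. It follows that some
leading term $K'$ has
\[
J=\det\frac{\pa(p^2/2,K,K')}{\pa(p_x,p_y,L)}\neq0 .
\]
Otherwise every leading term would be constant along the vector field
$\nabla p^2\times\nabla K$ on $\mathbb R^3$. It would be determined by its
restriction to a generic plane through the origin, and $d_N$ would be
$O(N^2)$. We fix such a $K'$.

Until Section~\ref{three} we assume (B). A line of $\C^2$ is a point
$(p_x:p_y:L)$ of $\mathbb P^2$, and it is isotropic if $p^2=0$. The lines of
$\mathbb P^2$ are pencils. A pencil is central (all lines through a point),
parallel, or one of the two isotropic pencils $p_x=\pm ip_y$. Let
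$K_1,K_2,K_L$ be the partial derivatives of $K(p_x,p_y,L)$, and put
$K_\theta=p_xK_2-p_yK_1$ and $k=K/(p^2)^{3/2}$. A non-isotropic line is
\emph{critical} if $dk=0$ there, that is, if $K_L=K_\theta=0$.

Suppose that $K_L$ divides $K_\theta$, with quotient $cL+\ell(p)$. The top
coefficient of $K$ in $L$ is a real trigonometric polynomial, so $c=0$. Then
$K$ is invariant under the rotations about a real point, and we may write
$K=\alpha L^3+\beta Lp^2$. This case is treated in Section~\ref{rot}.

In Sections \ref{cont}--\ref{nosym} we assume that $K$ is not rotation
invariant, so that $p^2$ does not divide $K$. A common factor of $K_L$ and
$K_\theta$ is then real and linear. So there is at most one curve of critical
lines, the \emph{critical pencil}. If it exists, then up to a motion and a
factor
\begin{equation}\label{crit}
K=p_x^2L+Ap_y^3\qquad\text{or}\qquad K=L^2(\alpha L+p_y).
\end{equation}

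Call an isotropic line \emph{singular} if it is a singular point of the cubic
$K=0$. For the line $z=0$ this means $a(0)=0$ and $k_1(0,w)\equiv0$. The
conjugate line is then singular too, so the pencil joining them is a component
of the cubic, and
\begin{equation}\label{kep}
K=L(\alpha L^2+Lp_y+\beta p^2).
\end{equation}
The only singular isotropic lines of \eqref{kep} are $z=0$ and $w=0$.

Finally, an \emph{expansion} at $t=0$ or $t=\infty$ is a convergent series in
monomials $T=t^e\log^mt$, with $e$ rational of bounded denominator and
$m\in\{0,1\}$. It has a leading term, its coefficients are analytic in the
other variable, and it can be differentiated termwise. We write $V\sim vT$ if
$vT\neq0$ is the leading term.

\section{Analytic continuation of the potential}\label{cont}

Let $M$ be the Jacobian matrix whose determinant is $J$. Its entries are
annihilated by $D$, and \eqref{linN} gives
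$M(V_x,V_y,V_\phi)^T=D(V,g\cdot p,G')^T$. Hence
$u=M^{-1}(V,g\cdot p,G')^T$ is rational in $p$ of degree $-1$, has poles only
on $J=0$, and satisfies
\begin{equation}\label{u}
Du=(V_x,V_y,V_\phi),\quad p_xu_1+p_yu_2=V,\quad
K_1u_1+K_2u_2+K_Lu_3=g\cdot p .
\end{equation}

For this section only, take a generic point of the disc as origin and take
generic axes. Put $p=(1,\lambda)$, $\mu=y-\lambda x=-L$ and
$U_j(\lambda,\mu)=u_j|_{x=0,\,y=\mu}$. Let $\lambda_i(x,y)$ be the roots of
$J$. Since $Du_j$ has no poles, $u_j$ and $U_j(\lambda,y-\lambda x)$ have the
same principal part at each $\lambda_i$. Moreover $u_j$ is the sum of these
principal parts. Write
\[
\langle f\rangle=\sum_i\Res_{\lambda=\lambda_i}
f(\lambda,y-\lambda x)\,d\lambda .
\]
Letting $\lambda\to\infty$ in \eqref{u} gives
\begin{equation}\label{res}
V=\langle U_2\rangle,\qquad xV_y-yV_x=\langle U_{3\mu}\rangle .
\end{equation}
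We have $\langle f\rangle_y=\langle f_\mu\rangle$,
$\langle f\rangle_x=-\langle\lambda f_\mu\rangle$ and
$\langle f_\lambda\rangle=x\langle f_\mu\rangle$. With
$\sigma^2=1+\lambda^2$, the two formulas \eqref{res} therefore give
\[
\langle\Omega\rangle=0,\qquad
\Omega=(\sigma^2U_2)_\lambda+\lambda\mu U_{2\mu}-U_{3\mu}.
\]
So the sum $\omega$ of the principal parts of $\Omega(\lambda,y-\lambda x)$ is
$O(\lambda^{-2})$. Then $D\omega$ has no poles and vanishes at infinity, so
$D\omega=0$. For large $m$, $J^m\omega$ is a polynomial in $\lambda$
annihilated by $D$, hence a polynomial in $\lambda,\mu$. Thus $\omega$ is a
rational function of $\lambda,\mu$.

Put $\eta=\sigma U_2\,d\mu+\sigma^{-1}(U_3-\lambda\mu U_2)\,d\lambda$. Then
\[
dk\wedge\eta=\sigma^{-4}\big((K_2-\lambda K_1)U_2+K_LU_3\big)
\,d\lambda\wedge d\mu,\qquad
d\eta=\sigma^{-1}\Omega\,d\lambda\wedge d\mu .
\]
By \eqref{u}, near a non-isotropic component $\cC$ of $J=0$ we get, modulo
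holomorphic forms,
\begin{equation}\label{eta}
dk\wedge\eta\equiv0,\qquad
d\eta\equiv\sigma^{-1}\omega\,d\lambda\wedge d\mu .
\end{equation}
These equations have algebraic coefficients. There are four kinds of
components.
\begin{enumerate}[1)]
\item $k$ is not constant on $\cC$. Let $n=0$ be an equation of $\cC$. In the
coordinates $(n,k)$, \eqref{eta} says that $\eta\equiv f\,dk$ and prescribes
the principal part of $f_n$. So the principal parts of the $U_j$ are unique,
and they are rational along $\cC$.
\item $k=k_0$ on $\cC$, and $\cC$ is not critical. Take coordinates $(n,s)$
with $n=k-k_0$. Then $\eta\equiv\sum a_j(s)n^{-j}dn$, and the $a_j'$ are
prescribed algebraic functions. So the $a_j$ are abelian integrals, and two
determinations of $\eta$ at one point differ by a form $d\Phi(n)$.
\item $\cC$ is isotropic. On the double cover where $\sigma$ is a coordinate,
$d\lambda/\sigma$ is holomorphic and $n=k^{-1/3}$ is a local equation of
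$\cC$. Thus \eqref{eta} holds with $dn$ in place of $dk$, and we conclude as
in 2).
\item $\cC$ is the critical pencil. Its residue in \eqref{res} is a polynomial
in $y$ with coefficients analytic in $x$, or a polynomial in $1/r$ with
coefficients analytic in $\phi$, in the respective coordinates of
\eqref{crit}.
\end{enumerate}

Let $\cO=\C^2$ if there is no critical pencil. In the two cases \eqref{crit},
let $\cO$ be the set where $x$ lies in a small generic disc, or where $r\neq0$
and $\phi$ lies in such a disc. Let $\Sigma$ consist of the envelopes of the
nonlinear components of $J=0$ and of a large enough finite set of lines.

By \eqref{res} and \eqref{u}, $V$ and $g$ continue analytically along every
path in $\cO\setminus\Sigma$. Apart from the single-valued part 4), they are
finite sums of algebraic functions times abelian integrals with algebraic
arguments. In particular every branch has expansions along $\Sigma$, and also
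in the limits $r\to0$, $r\to\infty$, $y\to\infty$ within $\cO$. The difference
of two branches of $V$ is a sum of \emph{periods}
\begin{equation}\label{per}
\Res_{\lambda=\lambda_i}\sigma^{-1}\pa_\mu\Phi(n)\,d\lambda
\end{equation}
of components of kinds 2) and 3).

\section{Singularities of the potential}\label{sing}

\subsection{Curves}\label{curves}

Let $\cC$ have degree $d\geq2$, and let $\Gamma$ be its envelope. At a generic
point of $\Gamma$, two roots $\lambda_i$ merge at a generic point of $\cC$. If
their principal parts agree, the sum of the two residues is a contour
integral, and $V$ is holomorphic. We claim that they always agree.

Otherwise $\cC$ is of kind 2), so $k_L\not\equiv0$ on $\cC$. Let $s$ be arc
length on $\Gamma$ and let $\delta$ be the normal distance. By \eqref{per},
$V\sim v(s)\delta^e$ with $e\in\{-\frac12,-\frac32,\dots\}$. Let $\kappa\neq0$
be the curvature and put $\tau=1-\kappa\delta$. In the normal and tangent
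frame write $K=Ep_\delta^3+Cp_\delta^2p_s+Bp_\delta p_s^2+Ap_s^3$ and
$g\cdot p=g_1p_\delta+g_2p_s$. The equations $DK=0$ and \eqref{lin} give
\begin{gather*}
E_\delta=0,\qquad \tau B_\delta+C_s+2\kappa B=3\kappa E,\\
\tau A_\delta+B_s=\kappa(2C-3A),\qquad A_s=\kappa B,\\
g_{1\delta}=3EV_\delta+CV_s/\tau,\qquad
\tau g_{2\delta}+g_{1s}+\kappa g_2=2\tau CV_\delta+2BV_s,\\
g_{2s}-\kappa g_1=\tau BV_\delta+3AV_s .
\end{gather*}
The coefficients of $\delta^e$ in $g_1,g_2$ are $3Ev$ and $2Cv$, so the last
equation gives $B=0$ on $\Gamma$. If $E\neq0$, then $g\cdot\nabla V$ and
$K(\pa)V$ have the different orders $2e-1$ and $e-3$. Hence $E=0$, and the
last equation gives $(2C-3A)v'+(e+2)C'v=0$ on $\Gamma$.

The two sides of \eqref{nl} now start with
\[
\frac{3e+2}{e+1}\,Cvv'\delta^{2e}\qquad\text{and}\qquad
\e\,e(e-1)\,Cv'\delta^{e-2}.
\]
The constant of integration in $g_1$ contributes at order $\delta^{e-1}$. It
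matters only when $e=-\frac12$ and $\e=0$, and then it must vanish. So
$Cv'=0$. On $\Gamma$ we have $\kappa(2C-3A)=A_\delta=\pm k_L\neq0$. It follows
that $C'=0$, then that $B_\delta=0$ and $A_{s\delta}=0$ on $\Gamma$, and
finally that $\kappa$ is constant. Thus $\Gamma$ is a circle along which $K$
has constant components. Then $K$ is rotation invariant, which we have
excluded. This proves the claim.

Now fix a generic line in $\cO$, taken in the critical pencil if there is one.
The loops in this line around its points on $\Gamma$ permute the $d$ roots by
transpositions. Since the line moves in a pencil, they generate a normal
subgroup of the monodromy group over the whole plane. That group is the
symmetric group \cite[III.1]{ACGH}, so they generate all of it. By the claim,
the principal part at one root therefore determines those at all the others.

A small loop around a line, including the line at infinity, leaves at least
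one root and its principal part unchanged. Indeed, a generic pencil containing
that line also meets $\cC$ at a generic point. So the loop changes none of the
principal parts. Loops around lines and envelopes generate
$\pi_1(\cO\setminus\Sigma)$. Hence the contribution of $\cC$ to $V$ and $g$ is
single valued, and \emph{only pencils have periods}.

\subsection{Lines}

At a generic point of a non-isotropic line $x=0$, both $V$ and $g$ now have
the form $U+W\log x$ with $U,W$ meromorphic. Lemmas \ref{line}--\ref{growth}
use only \eqref{lin}, \eqref{nl} and their stated hypotheses.

\begin{lemma}\label{line}
Let $K$ depend on $L$, and let $V,g$ have this form. If $V$ is not holomorphic
along $x=0$, then the line is critical, $V$ is meromorphic, and
\begin{equation}\label{locus}
V=\frac c{x^2}+\hat V,\qquad \hat V_x|_{x=0}=0,
\end{equation}
with $c$ constant and $\hat V$ holomorphic. Unless $p_y$ divides $K$, we have
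$c=\h^2$.
\end{lemma}

\begin{proof}
Let $E,C,B,A$ be the values of $f_1,\dots,f_4$ on the line. From $DK=0$ we get
$f_1=E$, $f_2=C-E'x$, $f_3=B-C'x+\frac12E''x^2$ and $f_4=A-B'x+O(x^2)$. The
condition $E=0$ means that $p_y$ divides $K$.

Let $V^0=x^e(v_0+v_1\log x)\sim vT$ be the first non-holomorphic term of $V$,
with $v_0=0$ if $e\geq0$. The corresponding terms of $g_1,g_2$ are $3EV^0$ and
$2CV^0$. The last equation of \eqref{lin} gives $B=0$, which says that the
line is critical. It also gives
\[
(2C-3A)V^0_y+C'(xV^0_x+2V^0)=0
\]
modulo holomorphic terms. If $E=0$, then $C'\neq0$, since $K$ depends on $L$.
Hence
\begin{equation}\label{tr}
E=0\ \text{ and }\ V^0_y=0\quad\Longrightarrow\quad V^0=c/x^2 .
\end{equation}

Suppose $e<0$. If $E\neq0$, then \eqref{nl} gives $3vTT'\sim\e T'''$, so
$V^0=\h^2/x^2$. Let $E=0$ and suppose that $V^0_y\neq0$. Then
$g_1\sim C\int V_y^0\,dx$. For $e\leq-2$, \eqref{nl} gives
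$\frac{3e+2}{e+1}vT\sim\e\,e(e-1)x^{-2}$, which contradicts $V^0_y\neq0$. For
$e=-1$, the term $\e CV_{xxy}$ dominates \eqref{nl} if $\e\neq0$. If $\e=0$,
the term $g_1V_x$ dominates by a logarithm. So $V^0=c/x^2$ in all cases, and
$Ec(c-\h^2)=0$. If $e\geq0$, put $c=0$.

The function $x^{-2}$ solves \eqref{lin} with $g^0=(3E/x^2,\,2C/x^2-E'/x)$.
Write $V=c/x^2+\hat V$ and $g=cg^0+\hat g$. Then $\hat V,\hat g$ solve
\eqref{lin}, and \eqref{nl} becomes
\begin{equation}\label{hat}
c\left(\frac{3E}{x^2}\hat V_x+\Big(\frac{2C}{x^2}-\frac{E'}x\Big)\hat V_y
-\frac{2\hat g_1}{x^3}\right)+\hat g\cdot\nabla\hat V=\e K(\pa)\hat V .
\end{equation}
Suppose that $\hat V$ has a first non-holomorphic term $V^0\sim vT$, with
exponent $e\geq-1$.

If $e=-1$, then $c\neq0$. For $E\neq0$, the terms in $x^{-4}$ give $9c=6\e$,
whereas $c=4\e$. For $E=0$, we have $V^0_y\neq0$ by \eqref{tr}, and
$\hat g_1/x^3$ dominates \eqref{hat} by a logarithm.

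If $e=0$ and $E\neq0$, then \eqref{hat} has an unmatched term in
$x^{-3}\log x$ when $c\neq0$, and in $x^{-1}\log x$ when $c=0$. In the other
cases with $e\geq0$, the coefficient of $\log^2x$ starts with $3Eev^2x^{2e-1}$
if $E\neq0$. It starts with $\frac{3e+2}{e+1}Cvv'x^{2e}$ if $E=0$, and this is
nonzero by \eqref{tr}.

So $\hat V$ and $\hat g$ are holomorphic. The terms in $x^{-3}$ and $x^{-2}$
of \eqref{hat} give $\hat g_1=0$ and $E\hat V_x=0$ on the line. If $E=0$, the
term in $x^{-1}$ gives $\hat V_{xy}=0$ there. Then \eqref{lin} gives both
$\hat g_{2x}=2C\hat V_x$ and $\hat g_{2xy}=-C'\hat V_x$ on the line, so again
$\hat V_x=0$.
\end{proof}

\begin{lemma}\label{isoline}
Let $V,g$ have expansions along an isotropic line $z=0$ that is not singular.
Then $V$ is bounded and has no logarithmic terms.
\end{lemma}

\begin{proof}
Suppose that $V\sim v(w)T$, where $T=z^e\log^mz$ is unbounded. By \eqref{iso},
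$g^w=O(T)$ and $g^z=2k_1vT+o(T)$. The first equation of \eqref{iso} gives
$a(0)=0$, so $k_1\not\equiv0$ on the line. It also gives
\[
k_1v'+(2+3e)k_1'v=0,
\]
where $k_1$ now denotes the affine function $k_1(0,w)$. The left side of
\eqref{nl} starts with $2k_1v^2TT'$, and the right side is
$-4e\e k_1'vT''+o(T'')$. This is impossible if $\e=0$ or $T\gg1/z$. If
$T=1/z$, then $v$ is proportional to $k_1$ and $k_1v=-4\e k_1'$, which is also
impossible.

If $-1<e<0$, we get $k_1'=0$, so $a=O(z^2)$. Then \eqref{iso} shows that
$g^z-2k_1V$, and hence $V_w$, is a function of $w$ up to $O(z^{e+1}\log z)$.
So the right side of \eqref{nl} is $O(z^{e-1}\log z)$, which is too small. If
$T=\log z$, the term in $z^{-1}\log z$ on the left cannot occur on the right.
Thus $V$ is bounded.

Finally, suppose that the coefficient of $\log z$ in $V$ starts with $vz^e$,
where $e>0$. As before $a(0)=0$. The coefficient of $\log^2z$ in \eqref{nl}
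then starts with $2ek_1v^2z^{2e-1}\neq0$, a contradiction.
\end{proof}

\subsection{Growth}

\begin{lemma}\label{growth}
Let $V,g$ have expansions in the limit considered.
\begin{enumerate}[(a)]
\item If $K$ has degree two in $L$, then as $r\to\infty$ we have
$V=\mathrm{const}+O(r^{-1}\log r)$ and $V_\phi=o(1/r)$.
\item Let $K=L^3+LQ(p)+K^0(p)$ and $r\to\infty$. If $K^0\neq0$, then $V$ is
bounded and $V_\phi=O(r^{-2})$. If $V\sim v(\phi)r^d$ with $d>2$, then $K$ is
rotation invariant.
\item If $K=L^2(\alpha L+p_y)$, then $V=O(r^{-2})$ as $r\to0$.
\item If $K=p_x^2L+Ap_y^3$, or if $K=p_x^2(Ep_x+p_y)$, then $V_x=o(y)$ as
$y\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (b), let $T=r^e\log^mr$ be the leading monomial of the pair
$(rV_r,V_\phi)$.

(a) We may take $B=\sin\phi+O(1/r)$, with $E,C=O(1)$ and $A=O(1/r)$. Suppose
$e>-1$. Then \eqref{pol} gives $G=O(rT)$ and $F_r=2V_\phi\sin\phi+O(T/r)$. If
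$V_\phi$ has order $T$, then $FV_\phi$ has order $rT^2$ and dominates
\eqref{nl}. So $V_\phi=o(T)$ and $F=o(rT)$. The third equation of \eqref{pol}
then gives $rV_r=o(T)$, a contradiction. Thus $e\leq-1$. If $V_\phi$ were not
$o(1/r)$, then $FV_\phi$ would again dominate \eqref{nl}.

(b) Here $E=K^0(\cos\phi,\sin\phi)$, $C=O(1)$, $B=O(1/r)$ and
$A=1+O(r^{-2})$. If $e<0$, then \eqref{pol} gives $G=o(r)$, $F=O(1)$ and
$V_\phi=O(r^{-2})$. If $e\geq0$, put $\hat T=\int T\,dr/r$. We get $G=O(rT)$,
$F=O(\hat T)$ and $V_\phi=O(\hat T/r^2)$. So $V\sim c\hat T$ with $c$
constant, and $K(\pa)V=O(\hat T/r^2)$. If $E\neq0$, then $G\sim3Ec\hat T$ and
$GV_r$ dominates \eqref{nl}. Hence $K^0=0$.

Now let $V\sim cr^d$ with $d>2$. Then $C=Q(\phi)$ and $B=Q'(\phi)/r$. To
leading order, \eqref{pol} gives
\[
F=2cQr^d,\qquad 3V_\phi=(2-d)cQ'r^{d-2},\qquad G=\frac{rQV_\phi}{d-1}.
\]
The term in $r^{2d-2}$ of \eqref{nl} gives $QQ'=0$.

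(c) Here $E=C=0$, $B=\sin\phi$ and $G=G(\phi)$. Suppose that $V\sim vT$ with
$T\gg r^{-2}$. If $v'\neq0$, then $FV_\phi$ has order $rT^2$, while the other
terms of \eqref{nl} are $O(T/r)$. So $v'=0$ and $F=o(rT)$. Then \eqref{pol}
gives $V_r=o(T/r)$, a contradiction.

(d) Put $\nu(x)=2f_2-3f_4\neq0$. From \eqref{lin} we get $g_2=3f_4V+n(x)$,
$g_{1y}=\nu V_x-n'$ and
\begin{equation}\label{yeq}
(\nu V_x)_x-n''=3(f_1V_x)_y+f_2V_{yy}.
\end{equation}
Suppose that $V_x\sim v(x)T$, where $T=y^e\log^my$ and $e\geq1$. Then
$V_{yy}=O(T)$, and \eqref{nl} gives $3f_4VV_y\sim-\nu v^2yT^2/(e+1)$. So
$f_4\neq0$, we are in the first case, and $V\sim cyT$ with $c$ independent of
$x$. Thus $\nu v^2$ is constant, and since $\nu'=2$ we get $(\nu v)'=v$. But
\eqref{yeq} gives $(\nu v)'=-3(e+1)v$.
\end{proof}

\subsection{Absence of branching}\label{branch}

Let $W$ be a difference of two branches of $V$. It is a sum of periods of
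pencils. All its branches inherit the bounds and the form of the poles given
by Lemmas \ref{line}--\ref{growth}. The periods of a parallel pencil are
rational functions.

For an isotropic pencil, $U_2$ is even in $\sigma$, so $\Phi$ is a combination
of the powers $k^{(2j-1)/3}$ with $j\geq1$. The corresponding period is a
polynomial in $w$. Its coefficients lie in $a^{(2j-1)/3}\C(z)$, and its top
term is a nonzero multiple of
\[
w^{j-1}\pa_z^j\,a(z)^{(2j-1)/3}.
\]
Suppose that $W$ contains an irrational period of this kind, and take $j$
maximal. Then $a$ is not a cube. If $a$ has a simple root, $W$ has the
exponent $-(j+1)/3$ there, and no other period can cancel it. This contradicts
Lemma~\ref{isoline}. Otherwise $a$ is a multiple of $z^2$ after a translation,
and $K$ has degree two in $L$. Then $W$ contains a monomial of non-integer
degree $(4j-5)/3>-1$, which contradicts Lemma~\ref{growth}(a).

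On a central pencil of kind 2) we have $k_0=0$, since $k$ is odd. Use polar
coordinates about its centre $O'$, put $p=(\cos\theta,\sin\theta)$, and write
$k=LQ(\theta)+O(L^2)$. The periods are combinations of
\[
\rho_j=\Res_{\theta=\phi}\frac{k_L}{k^j}\,d\theta
=\frac1{r^j}\Res_{\theta=\phi}
\frac{Q(\theta)^{1-j}\,d\theta}{\sin^j(\theta-\phi)}+O(r^{1-j}).
\]
The function $\rho_j$ is a polynomial in $1/r$. It is rational for even $j$,
and it is $r$ times a rational function for odd $j$.

Suppose that $O'$ is not the origin of \eqref{kep}. Then some isotropic line
through $O'$ is not singular, and so it contains no other centre. Continuing
$W$ around it isolates the part $W'=\sum_{j\text{ odd}}c_j\rho_j$. Suppose
that $W'\neq0$, and take $j$ maximal. Since $\rho_1=1/r$,
Lemma~\ref{isoline} gives $j\geq3$. There are three possibilities.
\begin{itemize}
\item $\cO=\C^2$. The form $Q$ has a non-isotropic root. Indeed, an isotropic
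root is a singular isotropic line. In that case $K$ is \eqref{kep}, $O'$ is
not real, and the real line joining $O'$ to its conjugate is a root of $Q$.
Along a non-isotropic root, $W'$ has a pole that contains a term homogeneous
of degree $-j\neq-2$. This contradicts \eqref{locus}.
\item $K=p_x^2L$. Then $\rho_j\sim cx^{3-3j}y^{2j-3}$ as $y\to\infty$, which
contradicts Lemma~\ref{growth}(d).
\item $K=L^2(\alpha L+p_y)$. At the centre of the critical pencil, $\rho_j$
starts with $\pm2\Res_{\theta=0}L^{1-2j}\sin^{1-j}\theta\,d\theta$. This is
nonzero, having a pole on $y=0$, and it has degree $1-2j$. This contradicts
Lemma~\ref{growth}(c).
\end{itemize}

Hence $W$ is a rational function of $x,y$, or of $x,y,r$ in the case
\eqref{kep}. Around a non-singular isotropic line, the monodromy of $V$ has
finite order by Lemma~\ref{isoline} and adds a single-valued function. So it
is trivial. We have proved the following.

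\begin{lemma}\label{mero}
Every branch of $V$ is meromorphic in $\cO$, except on $zw=0$ when $K$ is
\eqref{kep}. Its poles lie on critical lines and are described by
Lemma~\ref{line}.
\end{lemma}

\section{Leading terms without rotational symmetry}\label{nosym}

\subsection{Case i: $K=p_x^2L+Ap_y^3$}

All critical lines are vertical. So $V$ is entire in $y$ and has an expansion
at $y=\infty$, which makes it a polynomial in $y$. By Lemma~\ref{growth}(d),
$V_{xy}=0$.

\subsection{Case ii: $K=L(\alpha L^2+Lp_y+\beta p^2)$}

Outside the critical pencil, the critical lines are $x=x_i$, where $x_i\neq0$
and $3\alpha x_i^2+2x_i+\beta=0$. If there is one, $p_y$ does not divide $K$.
So on every branch the coefficient of the pole is $0$ or $\h^2$. A loop around
$r=0$ adds a rational function of $r$ to $V$, and this function can therefore
have no pole on $x=x_i$. By Lemma~\ref{mero},
\[
V=\tilde V+\sum_i\frac{c_i}{(x-x_i)^2},\qquad
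\tilde V=\sum_j\frac{v_j(\phi)+\tilde v_j(\phi)\log r}{r^j},\qquad
c_i\in\{0,\h^2\},
\]
with finitely many integers $j$.

If $\alpha\neq0$, the translation that removes the term in $L^2$ leaves
$K^0\neq0$. So Lemma~\ref{growth}(a) or (b) applies. Up to a constant, only
$j\geq1$ occurs, and $v_1,\tilde v_1$ are constants. In \eqref{pol} we have
$E=0$, $C=\beta$, $B=\sin\phi$ and $A=\alpha+\cos\phi/r+\beta/r^2$.

Let $\beta\neq0$, and suppose that $\tilde V$ is not radial. As $r\to0$ we
have $V_\phi\sim f(\phi)T$, where $T=r^{-j}\log^mr$ and $j\geq2$. To leading
order, the first two equations of \eqref{pol} give
\[
G=-\frac{\beta frT}{j-1},\qquad F-2\beta V=-\frac{\beta f'T}{j(j-1)} .
\]
Also $K(\pa)V=\beta\Delta V_\phi+O(V/r)$.

Suppose first that $V\gg T$, with exponent $-l$. The left side of \eqref{nl}
is asymptotic to $\beta(\frac l{j-1}+2)fTV$, which dominates the right side.
So $V\sim vT$ with $v'=f$. The third equation of \eqref{pol} now gives
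$f''=-j^2f$. The right side of \eqref{nl} is therefore $o(T^2)$, and
\[
\Big(\frac j{j-1}+2\Big)v=\frac{f'}{j(j-1)} .
\]
Differentiating gives $f=0$, a contradiction.

So $\tilde V$ is radial. If all $c_i$ vanish, $V$ is radial. Otherwise
\eqref{locus} shows that $\tilde V'(r)/r$ is constant. Then $\tilde V=0$, and
$V$ depends only on $x$.

Let $\beta=0$. By Lemma~\ref{growth}(c),
$\tilde V=(c+\tilde c\log r)/r+h(\phi)/r^2$. At infinity $F=O(1)$, so the
third equation of \eqref{pol} gives $\tilde c=0$. If there is no polar line,
$V$ separates in polar coordinates.

Otherwise there is one polar line $x=a$, with coefficient $\h^2\neq0$.
Condition \eqref{locus} says that $\pa_x(h/r^2)=ca/r^3$ on this line. By
homogeneity this holds everywhere, so
\[
V=\frac cr+\frac{c_0+ca\cos\phi}{y^2}+\frac{\h^2}{(x-a)^2}.
\]
If $c=0$, this separates in cartesian coordinates. Otherwise continue $V$ to
the line $y=0$ on both sheets of $r$; $g$ continues by quadratures. Since
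$p_x$ does not divide $K$, Lemma~\ref{line} gives $c_0\pm ca\in\{0,\h^2\}$.
Hence $c_0=\h^2/2$ and $ca=\pm\h^2/2$. The reflection $x\to-x$, $a\to-a$
exchanges the two signs, and we obtain \eqref{new}.

\subsection{Case iii: all other leading terms}

By Lemma~\ref{mero}, $V$ is single valued and meromorphic on $\C^2$, with
expansions at infinity. So it is rational:
\[
V=P+\sum_i\frac{c_i}{\delta_i^2}.
\]
Here $P$ is a polynomial, $c_i\neq0$, and $\delta_i$ is the signed distance to
a critical line $\ell_i$, which may be complex.

We first show that $d=\deg P\leq2$. If $K$ has degree two or three in $L$,
this follows from Lemma~\ref{growth}. Let $K=LQ(p)+K^0(p)$ and suppose
$d\geq3$. The top part $P_d$ solves \eqref{lin} and \eqref{nl} with $K=LQ$,
with $\e=0$, and with $g$ homogeneous of degree $d+1$. There are three forms
of $Q$.

\emph{$Q=p_x^2$.} Lemma~\ref{growth}(d) gives $P_d=cx^d+c'y^d$, and
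\eqref{yeq} gives $c'=0$. Then $g_1=-3cx^dy$, and \eqref{nl} gives $c=0$.

\emph{$Q=p_x(\gamma p_x+p_y)$ in a complex frame.} Write
$P_d=\sum v_ix^iy^{d-i}$ and $g_1=\sum b_ix^iy^{d+1-i}$. We have
$g_{2y}=x\pa_xP_d$. For $i<d$, the rest of \eqref{lin} gives
\begin{align*}
(i+1)b_{i+1}&=-3\gamma(i+1)v_{i+1}-(d-i)v_i+\gamma(d-i+1)v_{i-1},\\
(d+1-i)b_i&=-(i+1)\Big(2+\frac{i+1}{d-i}\Big)v_{i+1}+2\gamma iv_i
+2(d-i+1)v_{i-1}.
\end{align*}
The term in $x^0$ of \eqref{nl} is $b_0v_1$, so $b_0=v_1=0$. Then $b_1=-dv_0$
and $4v_2=(d-1)(d+2)v_0$. The term in $x^2$ of \eqref{nl} gives
$(d-2)v_0v_2=0$. So $v_0=0$, and the recursion gives $P_d=0$.

\emph{$Q=p^2$.} There are no critical lines, so $V=P$. After a translation,
$K$ is proportional to $p_zp_w(zp_z-wp_w)+ap_z^3+bp_w^3$ with constants
$a,b\neq0$. Write $V=v(w)z^e+v_1(w)z^{e-1}+\dots$ with $e\geq1$. To leading
order, \eqref{iso} gives
\[
g^w=\frac{3bv'z^{e+1}}{e+1},\qquad
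g^z=-\frac{3bv''z^{e+2}}{(e+1)(e+2)},\qquad v'''=0 .
\]
Then \eqref{nl} gives $(e+2)v'^2=evv''$, so $v$ is constant.

Next, $g^w=\zeta(w)z^e+\dots$ with $\zeta=3bv_1'/e-vw$. The term in $z^{2e}$
of \eqref{nl} shows that $g^z=O(z^e)$. Now \eqref{iso} gives $\zeta'=2ev$ and
$g^z=(v_1+\mathrm{const})z^e+\dots$, so $v_1$ has degree exactly two. The term
in $z^{2e-1}w^2$ of \eqref{nl} is $\frac52evv_1''\neq0$, a contradiction.

So $\deg P\leq2$. By \eqref{locus}, the normal derivative of $P$ is bounded at
infinity on each $\ell_i$, hence constant. So the normal of $\ell_i$ is an
eigenvector of the Hessian of $P$. If any two of the lines are parallel or
perpendicular, $V$ separates in cartesian coordinates.

Suppose that two lines meet obliquely at a point $O$. By \eqref{locus}, a
third line passes through $O$. The conic $K_L=0$ then consists of the pencil
at $O$ and a second pencil, whose centre $O'$ may be at infinity. Oblique
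intersections can occur only at $O$ and $O'$.

Suppose that some $\ell_i$ misses $O$. Each line through $O$ is then parallel
to $\ell_i$, perpendicular to it, or passes through $O'$. So exactly three
lines pass through $O$, and two of them are perpendicular. On either of these
two, the third line violates \eqref{locus} at $O$.

Thus all the lines pass through $O$, which is therefore real. The Hessian of
$P$ has two oblique eigenvectors, so it is scalar, and \eqref{locus} gives
$\nabla P(O)=0$. Hence $V$ separates in polar coordinates.

\section{Rotation invariant leading terms}\label{rot}

\subsection{Case iv: $K=L^3$}

Equations \eqref{pol} give $G=G(\phi)$, $F=G'/r+3f(\phi)$ and
\[
V=R(r)+\frac{f(\phi)}{r^2}+\frac{h(\phi)}{r^3},\qquad 3h'=G''+G .
\]
Integrable potentials with $h'\neq0$ exist \cite{Th}. We show that they are
not superintegrable.

Suppose $h'\neq0$, so that $G\neq0$. By \eqref{nl}, $R$ is a cubic polynomial
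in $u=1/r$, and we absorb its cubic term into $h$. A dilation replaces $V$ by
$\lambda^3V(\lambda x,\lambda y)$ and $\h^2$ by $\lambda\h^2$. The limit
$\lambda\to0$ is the classical system
\[
H_0=\tfrac12p_r^2+\tfrac12L^2u^2+hu^3,\qquad X_0=L^3+Gp_r+G'Lu .
\]
The integrals of order at most $N$ solve a linear system of finite type that
depends analytically on $\lambda$. So $d_N$ cannot decrease in the limit.

An integral of $H_0$ satisfies
\[
p_rY_u=LY_\phi+(L^2u+3hu^2)Y_{p_r}-h'uY_L .
\]
By descending induction on the power of $p_r$, it is a polynomial in $u$. It
splits into homogeneous integrals for the weights $1,2,3$ of $L,u,p_r$. In
order at most $N$ the weight is at most $3N$. If the integrals of each weight
were proportional on $H_0=0$, we would have $d_N\leq d_{N-2}+3N+1$, which is
too small.

So on $H_0=0$ there is a nonconstant integral $I(\phi,t)$ of weight zero,
rational in $t=p_r/(Lu)$. Such integrals form a field, which embeds in $\C(t)$
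on fixing $\phi$. By L\"uroth's theorem we may take $I$ to be a generator. On
$H_0=0$ we have
\begin{gather*}
\frac{dt}{d\phi}=-\frac{1+t^2}2\Big(1+\frac{h'}ht\Big),\qquad
\frac{dL}{d\phi}=\frac{h'}{2h}(1+t^2)L,\\
X_0=cL^3,\qquad c=1-\frac{(1+t^2)(Gt+G')}{2h}.
\end{gather*}
It follows that $(1+t^2)I_t/L$ is an integral. Hence so is $c(1+t^2)^3I_t^3$,
which must be a rational function $\Phi(I)$. For fixed real $\phi$ this says
\[
\frac{dt^3}{(1+t^2)^3c}=\frac{dI^3}{\Phi(I)} .
\]
Under a rational map, the triple poles of a cubic differential are exactly the
preimages of triple poles. Their coefficients are multiplied by the cubes of
the ramification indices. On the left, the triple poles are $t=\pm i$, with
coefficients $(\pm2i)^{-3}$, and possibly a real triple root of $c$, with a
real coefficient. No two of these coefficients have a positive ratio. So each
of the points $\pm i$ is a whole fibre of $I$.

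The values $I(\pm i)$ are constant, since $t=\pm i$ are trajectories. We may
therefore take $I=\gamma(\phi)\big(\frac{t-i}{t+i}\big)^n$. Conservation of
$I$ reads $\gamma'/\gamma=in(1+th'/h)$, which contradicts $h'\neq0$. So $V$
separates in polar coordinates.

\subsection{Case v: $K=Lp^2$}

This case does not use superintegrability. Put $\rho=\log r$, $Y=G/r$ and
$\tilde F=F-2V$. Then \eqref{pol} gives $\tilde F_\rho=-Y_\phi$,
$\tilde F_\phi=Y_\rho$ and $V_\phi=Y_\rho+Y$. So $V_\phi$ is harmonic, and
\eqref{nl} is
\begin{equation}\label{v}
YV_\rho+(2V+\tilde F)V_\phi=0 .
\end{equation}
If $Y=0$, then $V$ is radial. Otherwise we claim that $Y_{\phi\phi}=-n^2Y$ for
some $n\in\C$. Put $m=1+Y_\rho/Y$. If $m_\phi=0$, then $Y$ is a harmonic
function with separated variables, and the claim holds.

Let $m_\phi\neq0$. With $\xi,\eta=\rho\pm i\phi$ we have
$Y=\sa(\xi)+\sbb(\eta)$ and $i\tilde F=\sa-\sbb$, where $\sa,\sbb$ are
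conjugate and nonconstant. For $U=iV$ the equations become
\begin{equation}\label{log}
\pa_\eta\log(U+\sa)=\pa_\xi\log(U-\sbb)=-m
=-1-\frac{\sa'+\sbb'}{\sa+\sbb}.
\end{equation}
Let $\F_1,\F_2$ be the differential fields generated by $\sa$ and $\sbb$. They
consist of functions of independent variables, so they generate the fraction
field $\F$ of $\F_1\otimes_\C\F_2$. Cross-differentiating \eqref{log} gives
$m_\phi U\in\F$, so $U\in\F$.

Every valuation of $\F_1$ over $\C$ extends to $\F$ as follows: the value of
$\sum f_i\otimes e_i$, with the $e_i$ linearly independent, is the least value
of the $f_i$. The derivation $\pa_\eta$ does not lower values, so $m$ has
nonnegative value by \eqref{log}. Hence $\sa'$ is finite wherever $\sa$ is,
and $\sa'/\sa$ is finite at the poles of $\sa$. In particular $\sa'$ is
integral over $\C[\sa]$, and $\F_1$ is the function field of a curve. The same
holds for $\F_2$.

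On the product of the two curves, consider the orders of $U+\sa$ and $U-\sbb$
along a component of $\sa+\sbb=0$. By \eqref{log}, both $\sa'/\sbb'$ and
$\sbb'/\sa'$ are integers there. So $\sa'^2=\sbb'^2$ on every component. Thus
$\sa'^2=\Pi(\sa)$ and $\sbb'^2=\Pi(-\sbb)$ for a rational function $\Pi$. By
the preceding paragraph, $\Pi$ is a polynomial of degree at most two.
Differentiating proves the claim.

Let $s(\rho)e^{in\phi}$ be a term of $Y$, so that $s''=n^2s$. The term in
$e^{2in\phi}$ of \eqref{v} gives
\[
s(s''+s')+(3s'+2s)(s'+s)=0 .
\]
If $n=0$, the highest power of $\phi$ gives the same equation. Hence $s'/s$ is
a constant $\lambda$, and $(\lambda+1)(2\lambda+1)=0$. If $\lambda=-1$, then
$V$ is radial. If $\lambda=-\frac12$, then
$V=R(r)+r^{-1/2}(b\cos\frac\phi2+c\sin\frac\phi2)$. The term in $e^{i\phi/2}$
of \eqref{v} shows that $R_\rho+R$ is constant, and we obtain \eqref{SW}.

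\subsection{Case vi: $K=\alpha L^3+\beta Lp^2$, $\alpha\beta\neq0$}

Here $J\neq0$ means that $K'_\theta\neq0$. We use this as follows.

\begin{lemma}\label{circle}
Let $R\neq0$ be a polynomial in $1/(r^2-r_0^2)$ without constant term, where
$r_0\neq0$. Then $\cP_{K'}R$ has a pole on the circle $r=r_0$.
\end{lemma}

\begin{proof}
Otherwise $\cP_{K'}R$ is a polynomial that tends to zero, so it vanishes. Then
\eqref{linN} with $V=R$ has a multivalued solution $G'$, and its variation
around the circle is a polynomial in $p_x,p_y,L$. For $p^2=1$, integration
along a line shows that this variation is $\pm K'_\theta\hat R'(L)$, where
$\hat R=\oint R\,dt$. But $\hat R$ is a nonzero combination of the functions
$(r_0^2-L^2)^{1/2-j}$, so the variation is irrational.
\end{proof}

After a complex dilation, $K=L^3-3Lp^2$. Put $r=1/\cos\psi$, $\chi=\cot\psi$,
$U=-3V$, $Y=G\sin\psi$ and $\tilde F=F-2U$. Then \eqref{pol} gives
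$\tilde F_\psi=-Y_\phi$ and $\tilde F_\phi=-Y_\psi$. So with
$\xi,\eta=\phi\pm\psi$ we have $Y=\sa(\xi)+\sbb(\eta)$ and
$\tilde F=\sbb-\sa$. The remaining equations are
\begin{equation}\label{vi}
\begin{gathered}
U_\phi=\chi^2(Y_\psi-\chi Y),\\
YU_\psi+(2U+\tilde F)(Y_\psi-\chi Y)
=\e\chi^{-2}(\pa_\phi^2+3r\pa_r-2-3\Delta)U_\phi .
\end{gathered}
\end{equation}

Suppose that $Y$ has an extreme Fourier mode $s(\psi)e^{in\phi}$, so that
$s''=-n^2s$. The term in $e^{2in\phi}$ of \eqref{vi} gives
\begin{equation}\label{mode}
s\mu'+(2\mu-s')(s'-\chi s)=0,\qquad \mu=\chi^2(s'-\chi s).
\end{equation}
If $n=0$, the highest power of $\phi$ gives the same equation. At $\psi=0$ it
forces $s(0)=0$, and at $\psi=\pi/2$ it forces $s'(\pi/2)=0$. So $s$ is a
multiple of $\sin n\psi$ with $n$ odd. Letting $\psi\to i\infty$ gives
$(|n|-1)(2|n|-1)=0$. Thus $n=\pm1$, and then $\mu=0$.

If $Y=0$, then $V$ is radial. If $(Y_\psi/Y)_\phi=0$, then $Y$ has separated
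variables and $Y_{\phi\phi}=-n^2Y$. By \eqref{mode}, $V$ is again radial.

In the remaining case, divide the second equation of \eqref{vi} by $Y$ and
differentiate in $\phi$. This expresses $U$ rationally through $\chi$, $Y$,
$\tilde F$ and their derivatives. Let $\F_1$ be the differential field
generated by $t_1=e^{i\xi}$ and $\sa$. Let $\F_2$ be generated by
$t_2=e^{i\eta}$ and $\sbb$. Then $U$ lies in the fraction field $\F$ of
$\F_1\otimes_\C\F_2$.

The quotient of this ring by $t_1-t_2$ is the reduced ring
$\F_1\otimes_{\C(t)}\F_2$. Each of its minimal primes defines a discrete
valuation of $\F$ with uniformizer $t_1-t_2$. Taylor's formula for $\pa_\psi$
then embeds $\F$ in the Laurent series in $\psi$ over the residue field. This
embedding commutes with $\pa_\psi$ and $\pa_\phi$.

Suppose that $Y=Y_0+O(\psi)$ with $Y_0\neq0$ in one of these embeddings. Then
$U\sim c\psi^{-l}$ with $l\geq3$. The two sides of the second equation of
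\eqref{vi} start with $-(l+2)cY_0\psi^{-l-1}$ and $45\e Y_0\psi^{-5}$. So
$l=4$, and the even part of $U$ has a pole. The even part of $U_\phi$ has no
pole, so this polar part is a polynomial in $1/(r^2-1)$ with constant
coefficients. The operator $\cP_{K'}$ preserves parity in $\psi$, and it
preserves even series without poles. Thus $\cP_{K'}U=0$ contradicts
Lemma~\ref{circle}, which is a linear statement and so holds over any field of
constants.

Hence $\sa+\sbb=0$ in $\F_1\otimes_{\C(t)}\F_2$. This means that
$\sa=\varrho(t_1)$ and $\sbb=-\varrho(t_2)$ for a rational function $\varrho$.
So $Y$ is odd in $\psi$, while $\tilde F$ and $U$ are even. Symmetric rational
functions of $t_1,t_2$ are rational in $x,y$, so $V$ and $g$ are rational.

The poles of $V_\phi$ lie on $zw=0$ and on tangents of the unit circle. By
\eqref{mode}, $\varrho$ has at most simple poles at $0$ and $\infty$, so
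$V_\phi\to0$ as $e^{i\phi}\to0$ or $\infty$. Lemma~\ref{line} now gives
$V=R(r)+\sum c_i/\delta_i^2$, with the sum taken over tangents of the circle.
By Lemma~\ref{circle}, $R$ has no pole with $r\neq0$.

No three tangents meet, so by \eqref{locus} any two of these lines are
parallel or perpendicular. If there is at least one line, \eqref{locus} also
shows that $R'/r$ is constant, and $V$ separates in cartesian coordinates.
Otherwise $V$ is radial. This completes the proof of (B).

\section{Two integrals of order at most three}\label{three}

We now assume (A). The leading term $K'$ of the second integral may be taken
nonconstant and not proportional to $K$ or $p^2$. If $K'$ is linear, $V$ is
radial or depends on one cartesian coordinate.

If $K'$ is quadratic, $V$ separates. In the parabolic case we use the result
of \cite{PPW}: a real classical or quantum potential that separates in
parabolic coordinates and has a third-order integral also separates in
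cartesian or polar coordinates, or is \eqref{SW}. In the elliptic case
$K'=L^2+cp_y^2$ with $c\neq0$. Its generic complex level curves on $p^2=1$ are
connected and invariant under $(p,L)\to(-p,-L)$. The odd function $K$ cannot
be constant on them, so $J\neq0$. Then (B) applies if $K$ depends on $L$.

Let $K'$ be cubic, and let one of $K,K'$ depend on $L$. If $J\neq0$, then (B)
applies. If $J=0$, restrict to $p^2=1$ and let $a(\theta)L^m$ and
$b(\theta)L^n$ be the top terms. Then $a^n$ is proportional to $b^m$, and
after a subtraction we may assume $m>n$. The parities of $a$ and $b$ leave
only $m=3$, $n=1$, with $a,b$ constant. So $K=L^3+\ell(\theta)L^2+\dots$ and
$K'=L+c(\theta)$, and $J=0$ gives $\ell=3c$. Thus $K'=Lp^2$ after a
translation, and Case v applies.

Two cases remain, and in both $K$ has constant coefficients. Then $\cP_K$ is,
up to sign,
\[
f_3\pa_x^3+(3f_4-2f_2)\pa_x^2\pa_y+(3f_1-2f_3)\pa_x\pa_y^2+f_2\pa_y^3,
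\]
and this operator determines $K$.

\subsection{Case vii: $K$ constant, $V$ separable in elliptic coordinates}

The second-order integral gives
\[
\mathcal BV=\pa_\phi(r\pa_r+2)V+\mathcal B_0V=0,\qquad
\mathcal B_0=b(\pa_x^2-\pa_y^2)+b'\pa_x\pa_y\neq0 .
\]
Factor $\cP_K$ into coprime powers of linear factors, and write $V=\sum V_i$
accordingly. Each $\mathcal BV_i$ is annihilated by two coprime homogeneous
operators with constant coefficients, so it is a polynomial. We work modulo
polynomials.

For a non-isotropic factor, choose the frame so that
$V_i=\sum_{j\leq2}y^jv_j(x)$. Let $v_j$ be the highest coefficient that is not
a polynomial. The term in $y^{j+1}$ of $\mathcal BV_i$ gives
$v_j\equiv cx^{-j-2}$ with $c\neq0$.

If $j=2$, then $K$ is proportional to $3p_x^2p_y+2p_y^3$. The term in $y^3$ of
\eqref{nl} gives $ff''+2f'^2=0$ for a primitive $f$ of $v_2$. This fails for
$f\sim-cx^{-3}/3$. If $j=1$, the remaining terms of $\mathcal BV_i$ give
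$(xv_0'+2v_0)'\equiv12bcx^{-5}$ and $bv_0''\equiv3b'cx^{-4}$. These force
$b=b'=0$. So $j=0$.

For an isotropic factor, $K$ is $p^2$ times a momentum and $V_i=v(z)$. Here
$(z^2-z_0^2)v''+3zv'$ is a polynomial, with $z_0\neq0$. Unless $v$ is a
polynomial, it is unbounded at $z_0$ or $-z_0$, which contradicts
Lemma~\ref{isoline}.

Thus $V=P+V_{-2}$, where $P$ is a polynomial and $V_{-2}$ is homogeneous of
degree $-2$. If $d=\deg P>0$, then $\mathcal BV=0$ shows that the top part of
$P$ is $cr^d$. By \eqref{pol}, $G\sim3Ecr^d$ and $F=O(r^{d-1})$, so $GV_r$
dominates \eqref{nl}. Hence $P$ is constant and $\mathcal B_0V=0$. So $V$
separates in cartesian coordinates.

\subsection{Case viii: $K$ and $K'$ constant cubics}

Every complex combination of $K$ and $K'$ is a leading term. We first show
that four special leading terms imply cartesian separation.

(a) \emph{$p_x^2(Ep_x+p_y)$, with $V$ polynomial in $y$.} This is
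Lemma~\ref{growth}(d).

(b) \emph{$p_x^3$.} Equations \eqref{lin} give $V=yf'(x)+h(x)+u(y)$,
$g_1=3(yf'+h)$ and $g_2=-3f$. Put $q=f'$. Then \eqref{nl} reads
\[
3(yq+h)(yq'+h')-3f(q+u')=\e(yq'''+h''').
\]
Suppose $q'\neq0$. Then $u'=u_2y^2+u_1y+u_0$ and $qq'=u_2f$, so $u_2\neq0$. A
translation in $y$ makes $u_1=0$. We get
\[
q'^2=\tfrac23u_2(q-cq^{-2}),\qquad 3qh=\e q''+c_1 .
\]
So $h$ and $h''$ are polynomials in $1/q$. But the term in $y^0$ integrates to
$\frac32h^2-\e h''=(q^3+\frac32u_0q^2)/u_2+\mathrm{const}$, a contradiction.

(c) \emph{$p_z^3$, with $V$ polynomial.} By \eqref{iso}, $g^w=\zeta(w)$,
$g^z=m(w)-z\zeta'$ and $3V_z=m'-z\zeta''$. The term in $z^2$ of \eqref{nl}
gives $2\zeta'\zeta''=\zeta\zeta'''$, so the polynomial $\zeta$ is affine.
Hence $V_{zz}=0$, and by reality $V_{ww}=0$.

(d) \emph{$p_z^2p_w$.} Together with its conjugate, this gives
$V=czw+v(z)+\bar v(w)$. By \eqref{iso}, $g^z-V$ depends only on $z$, and $g^w$
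only on $w$. Applying $\pa_z^2\pa_w^2$ to \eqref{nl} gives $v'''\bar v''=0$,
so $V$ is quadratic.

Now let $Q$ be the greatest common divisor of $\cP_K$ and $\cP_{K'}$.

If $Q=1$, then $V$ is a polynomial. At each root of the Jacobian of $K$ and
$K'$, some combination of them has a double factor. If one such factor is not
isotropic, (a) or (b) applies. Otherwise the combinations are spanned by
$p_z^2(ap_z+k_1p_w)$ and its conjugate. Their Jacobian has only isotropic
roots only if $ak_1=0$, so (c) or (d) applies.

If $Q=\pa_y$ or $\pa_y^2$, then $V$ is a polynomial in $y$ and all
combinations have $f_3=0$. One of them also has $f_4=0$, so (a) or (b)
applies. If $Q=\Delta$, then (d) applies. If $Q=\pa_x\pa_y$, then (b) applies.

In the remaining case, $V$ is $v_1(n_1\cdot\mathbf x)+v_2(n_2\cdot\mathbf x)$
plus a quadratic polynomial, where $n_1,n_2$ are non-isotropic and
$n_1\cdot n_2\neq0$. For each combination $K$ we have
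$n_i\cdot\pa_pK=(n_i\cdot p)(a_i\cdot p)$ with constant vectors $a_i$. Then
$g$ is $v_1a_1+v_2a_2$ plus a quadratic polynomial. Put
$c_{ij}=a_i\cdot n_j$. Differentiating \eqref{nl} three times in each of the
two arguments gives
\[
c_{12}v_1'''v_2''''+c_{21}v_1''''v_2'''=0 .
\]
Equality of the mixed derivatives of $K$ gives
$(n_1\cdot n_2)(a_1-a_2)=c_{21}n_2-c_{12}n_1$. So the linear map
$K\mapsto(c_{12},c_{21})$ is injective, hence onto $\C^2$. Thus
$v_1'''v_2''''=0$, and one of the $v_i$ is a polynomial. Choose the frame so
that the other depends on $x$. Then $V$ is a polynomial in $y$ and all
combinations have $f_3=0$, so (a) or (b) applies as before. This completes the
proof of (A).

\section{Conclusion}

In the real Euclidean plane, superintegrability of order three forces
separation of variables, in quantum as well as in classical mechanics. The
known lists lack only the potential \eqref{new}. It is proportional to $\h^2$,
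and it has only one second-order integral besides $H$.

For a further integral of arbitrary order, the theorem leaves one situation
open: every third-order integral has constant leading coefficients, and
superintegrability first appears at order four or higher. The system of
\cite{PW} is of this kind. We have not classified such systems.

\section{Annex}

Here are the two potentials of the theorem that lie outside the cartesian and
polar lists, with the Weyl symbols of their third-order integrals.

\subsection{Quantum and classical potential}
\begin{gather*}
V=\frac ar+\frac{b\cos(\phi/2)+c\sin(\phi/2)}{\sqrt r},\\
X=Lp^2+2rV_\phi\,p_r+\Big(V+\frac ar\Big)L .
\end{gather*}
It also has second-order integrals with leading terms $Lp_x$ and $Lp_y$
\cite{FMSUW}.

\subsection{Quantum potential}
\[
\boxed{V=\h^2\left(\frac1{2ar}+\frac1{2r(r-x)}+\frac1{(x-a)^2}\right)}
\]
With $t=\cot(\phi/2)$ and $h=1/(2-2\cos\phi)$, the integral is
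$X=L^2(3ap_y-2L)+Gp_r+FL$, where
\begin{align*}
G&=\h^2a\left(\tfrac32t-\tfrac94\sin\phi\right),\\
F&=\h^2\left(3+\tfrac32\cos\phi-6h
+\frac ar\left(9h-3-\tfrac94\cos\phi\right)-\frac{6y^2}{(x-a)^2}\right).
\end{align*}
To check this, scale to $\h=a=1$. Then $E=C=0$, $B=3\sin\phi$ and
$A=-2+3\cos\phi/r$. We have
\begin{gather*}
t'=-2h,\qquad h'=-th,\qquad h\sin\phi=t/2,\\
h'\cos\phi=h'+t/2,\qquad h'''=12hh'-h',
\end{gather*}
and these identities give \eqref{pol}. Moreover
$K(\pa)=3(\pa_\phi^2+r\pa_r)\pa_y-2(\pa_\phi^2+3r\pa_r-2)\pa_\phi$, and both
sides of \eqref{nl} equal
\[
\frac{\frac98\sin\phi+\frac92h'-6hh'}{r^2}
+\frac{9hh'-\frac94h'+\frac98t}{r^3}-\frac{12y^3}{(x-1)^5}.
\]

Let $r'$ be the distance to $(2a,0)$, and put $u,v=(r\pm r')/2$. Then
\[
V=\h^2\,\frac{W(u)-W(v)}{u^2-v^2},\qquad
W(s)=\frac s{2a}+\frac a{2(s-a)}-\frac{a^2}{s^2}.
\]
So $V$ separates in elliptic coordinates. As in Section~\ref{three},
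$J\neq0$, and the system is superintegrable.

For $\h\neq0$ there is no other separating system. The polar lines $x=a$ and
$y=0$ must be coordinate curves. The branch lines $x=\pm iy$ must pass through
a focus or through the polar centre. Only the elliptic system above meets both
conditions.

\end{document}
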